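# Counting roots modulo prime powers by Lagrange's argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Kopp, Randall, Rojas and Zhu that the roots of a polynomial modulo $p^k$ can be counted in randomized polynomial time. The work is bounded by one inequality, which we prove the way one proves Lagrange's theorem that a polynomial of degree $d$ has at most $d$ roots modulo $p$: divide by a linear factor and induct on the degree. The proof uses no Hensel lifting, root multiplicities, recursion tree or $p$-adic fields. It also improves the original bounds on time, space and randomness.

## 1. Introduction

Let $p$ be a prime and $k\ge1$. Let $f\in\mathbb Z[x]$ have degree $d\ge1$ and coefficients of absolute value less than $p^k$. Write $N_{p,k}(f)$ for the number of roots of $f$ in $\mathbb Z/(p^k)$.

A *Las Vegas* algorithm for this problem either returns $N_{p,k}(f)$ or, with probability at most $1/3$, announces failure and returns only a lower bound. Time means bit operations. In asymptotic bounds, logarithms are taken to be at least $1$, and $\tilde O$ hides a fixed power of $\log(dk\log p)$.

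Kopp, Randall, Rojas and Zhu [KRRZ, Theorem 1.1] give a Las Vegas algorithm that runs in time
$$kd^3(k\log p)^{1+o(1)}+(dk\log^2p)^{1+o(1)},$$
using $O(dk\log(dk)\log p)$ random bits and $O(dk^2\log p)$ bits of space. We prove the following.

**Theorem.** *There is a Las Vegas algorithm that computes $N_{p,k}(f)$ in time*
$$\tilde O(d^2k^2\log p+dk\log^2p),$$
*using $O(\log(dk)\log p)$ random bits and $O(dk\log p)$ bits of space. These bounds hold on every run.*

Any fixed power of $\log d$ is $O(d)$, so this contains the theorem of [KRRZ] in full.

### Previous work

Cheng, Gao, Rojas and Wan [CGRW] gave a deterministic algorithm that is exponential in $k$. Before [KRRZ], Berthomieu, Lecerf and Quintin [BLQ] had shown how to describe all the roots in randomized polynomial time. Their fastest algorithm uses Hensel lifting and takes expected time $\tilde O(dk^2\log p+dk\log^2p)$. Dwivedi, Mittal and Saxena [DMS] obtained deterministic polynomial time by a longer argument. Bodin and Drouin [BD] give a recent elementary account of the root set.

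These works determine the roots one base-$p$ digit at a time, as Roth and Ruckenstein [RR] did for power series. The difficulty is to show that this search does not grow exponentially. I know of two earlier arguments for this.

1. **Multiplicities along a tree** ([RR], [BLQ], [KRRZ], [DMS], [BD], and recently Nir [N]). One builds a tree of renormalized polynomials and bounds the degree at each child by the multiplicity of a root at its parent. One then sums over children and inducts on the depth.
2. **Roots in $\mathbb C_p$** (Tonelli-Cueto [T, §§2.1–2.2], for the related problem of isolating simple $p$-adic roots). By the Newton polygon theorem, the degrees in question count the roots of $f$ in disjoint discs of $\mathbb C_p$.

### What is new

Digit-by-digit refinement is not new. Neither is the inequality of Section 2, which follows from either argument above. To my knowledge, the following are new.

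- **The proof of the inequality.** It treats one modulus at a time, stays in $\mathbb Z[x]$ and $\mathbb F_p[x]$, and needs only division by $x-b$. It never compares a class with its parent.
- **The resulting proof of the counting theorem.** Only a counter and at most $d$ integers pass from one digit to the next. This removes from [KRRZ] the distinction between degenerate and non-degenerate roots, Hensel's lemma, the varying precisions, the weighted recurrence, the multiplicity lemma and the tree lemmas (their Lemmas 1.5, 2.1, 2.2, 3.5 and 3.6). It also makes the space linear in the input size.

We do not need Kedlaya–Umans factorization either. The classical method of Berlekamp and Rabin [Be, R] suffices, and we include its analysis. The only algorithmic result we cite for the Theorem is fast multiplication and division.

## 2. Lagrange's argument for residue classes

For an integer or integer polynomial $F$, let $v(F)$ be the exponent of the largest power of $p$ dividing $F$, with $v(0)=\infty$. For $F\ne0$ put
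$$F^*=\bigl(F/p^{v(F)}\bigr)\bmod p.$$
This is a nonzero element of $\mathbb F_p[x]$. Since $\mathbb F_p[x]$ has no zero divisors, $(FG)^*=F^*G^*$.

**Lemma.** *Let $q=p^i$ with $i\ge0$. For any nonzero $f\in\mathbb Z[x]$, write $f_a(x)=f(a+qx)$ and $f_a^*=(f_a)^*$. Then*
$$\sum_{a=0}^{q-1}\deg f_a^*\le\deg f .$$

*Proof.* Induct on $\deg f$. Let $A$ be the set of $a\in\{0,\dots,q-1\}$ for which $f_a^*$ is nonconstant. If $A$ is empty, as it is for constant $f$, there is nothing to prove. Otherwise choose $b\in A$ with $v(f(b))$ largest, and write
$$f-f(b)=(x-b)\,h,\qquad h\in\mathbb Z[x].$$

For $a\in A$ we have $v(f(b))\ge v(f(a))\ge v(f_a)$, because $f(a)$ is a coefficient of $f_a$. So subtracting $f(b)$ from $f_a$ changes the nonconstant polynomial $f_a^*$ only in its constant term. Hence
$$\deg f_a^*=\deg\,(f_a-f(b))^*=\deg\,(a-b+qx)^*+\deg h_a^* .$$
The first summand is $1$ if $a=b$. It is $0$ if $a\neq b$, since then $q\nmid a-b$. Summing over $A$ and applying the induction hypothesis to $h$ gives
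$$\sum_{a\in A}\deg f_a^*\le1+\deg h=\deg f.\qquad\blacksquare$$

The one addition to the textbook proof of Lagrange's theorem is the extremal choice of $b$, which is in the spirit of Bhargava's $P$-orderings [Bh]. It lets $b$ play the part of a root whether or not it is one.

## 3. The algorithm

The counter $N$ holds the number of roots counted so far. The list $L$ holds the residue classes modulo $q$ that remain to be examined.

> Set $N:=0$ and $L:=\{0\}$. For $q=1,p,\dots,p^k$, perform the following round.
>
> 1. Set $L':=\varnothing$.
> 2. For each $a\in L$, compute the polynomial $F:=f(a+qx)\bmod p^k$.
>    - If $F=0$, add $p^k/q$ to $N$.
>    - Otherwise, for each root $b\in\{0,\dots,p-1\}$ of $F^*$, put $a+qb$ into $L'$.
> 3. Set $L:=L'$.
>
> Return $N$.

**Correctness.** We claim that at the start of round $q$, the counter $N$ equals the number of roots in $\mathbb Z/(p^k)$ lying outside the classes $a\bmod q$, $a\in L$. This holds for $q=1$.

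Consider $a\in L$. If $F=0$, all $p^k/q$ elements of the class are roots, and they are counted. If $F\neq0$, then $v(f_a)<k$ and $F^*=f_a^*$. So $p^k\mid f(a+qy)$ forces $F^*(y)=0$ in $\mathbb F_p$, and the discarded subclasses contain no roots. The claim is therefore preserved.

In the last round each class is a single residue $a$, and $F$ is the constant $f(a)\bmod p^k$. This round counts exactly the remaining roots.

**Size.** By the Lemma, the polynomials $F^*$ of any one round have total degree at most $d$. They have at most $d$ roots in all, so $|L|\le d$ throughout.

The algorithm thus makes at most $dk+1$ substitutions and finds the roots in $\mathbb F_p$ of polynomials of total degree at most $dk$. It remains to add up the cost of these standard operations.

## 4. The cost

We use the following standard bounds ([SS]; [GG, Chapters 8 and 9]).

- Integers of $n$ bits can be multiplied, or divided with remainder, in time $n\log^{O(1)}n$ and space $O(n)$.
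- By Kronecker substitution and Newton division, the same holds for polynomials of degree at most $m$ over $\mathbb F_p$, with $n=m\log(mp)$ and a monic divisor.

The space is linear because the recursive calls are made one at a time, on operands whose sizes shrink at least geometrically.

### Substitutions

In the first round, $F=f\bmod p^k$. In round $q=p^i$ with $1\le i\le k$, compute $F$ by Horner's rule modulo $p^k$. Each intermediate result is an integer polynomial in $qx$, so its terms of degree at least $k/i$ vanish modulo $p^k$. One substitution therefore takes $O(dk/i)$ operations on integers of $O(k\log p)$ bits. Finding $v(F)$ by binary search, and then $F^*$, takes $\tilde O(d)$ more.

Since $|L|\le d$ and $\sum_{i\le k}1/i=O(\log k)$, there are $\tilde O(d^2k)$ such operations in total. They take time
$$\tilde O(d^2k^2\log p).\tag{1}$$
We store $f$, one polynomial $F$, the lists $L$ and $L'$, and a few counters. This is $O(dk\log p)$ bits.

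### Roots in $\mathbb F_p$

If $p\le2d$, try every element of $\mathbb F_p$. This takes $O(d^2)$ additions and multiplications in $\mathbb F_p$ per round, which is within (1).

Suppose now that $p>2d$, so that $p$ is odd. We use the splitting method of [Be, R]; see also [GG, Chapter 14]. Put $t=\lceil6\ln(3kd^2)\rceil$. Once, at the start of the whole computation, draw independent uniform integers $c_1,\dots,c_t$ of $\lceil\log_2p\rceil$ bits each. This uses $O(\log(dk)\log p)$ random bits.

To find the roots of a nonconstant $F^*$, make it monic and start with the single factor $\gcd(F^*,x^p-x)$. For $c=c_1,\dots,c_t$ in turn, replace each current factor $u$ by
$$w=\gcd\bigl(u,\,(x+c)^{(p-1)/2}-1\bigr)\qquad\text{and}\qquad u/w,$$
always discarding constants. If all the final factors are linear, they give exactly the roots of $F^*$. Otherwise announce failure and return the current $N$, which is a lower bound.

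**Failure probability.** By Euler's criterion, $c$ separates two distinct roots $b,b'$ whenever $(b+c)/(b'+c)$ is defined and is a nonsquare. As $c$ runs over $\mathbb F_p\setminus\{-b'\}$, this ratio takes every value except $1$ exactly once. So at least $(p-1)/2$ residues separate the pair, and each $c_j$ does so with probability at least $(p-1)/(4p)\ge1/6$.

The polynomials $F^*$ that occur in a run without failure are determined by the input alone. They present at most $kd^2$ pairs of roots to be separated. If each of these fixed pairs is separated by some $c_j$, no failure occurs. The failure probability is therefore at most
$$kd^2(5/6)^t\le kd^2e^{-t/6}\le1/3.$$

**Time and space.** Consider one gcd above, with first argument of degree $m\le d$. Repeated squaring modulo that argument takes time $\tilde O(m\log^2p)$. Euclid's algorithm and the final division take $O(m^2)$ additions and multiplications and $O(m)$ inversions in $\mathbb F_p$. Inverting by Fermat's little theorem, the total time is $\tilde O(m^2\log p+m\log^2p)$.

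Only the first $k$ rounds have nonconstant $F^*$. In each of them, and for each of the $t+1$ gcd stages, the degrees $m$ sum to at most $d$. So all root finding takes time
$$\tilde O(d^2k\log p+dk\log^2p).\tag{2}$$
Since $p>2d$, it needs $O((d+t)\log p)=O(dk\log p)$ bits of space, including the stored $c_j$.

Adding (1) and (2) proves the Theorem. $\blacksquare$

## 5. A faster implementation

This section is not needed for the Theorem. Because every class uses the same polynomial $f$, the substitutions in a round can be done together. This recovers the time bound of [BLQ] without Hensel lifting.

**Proposition.** *The algorithm of Section 3 has a Las Vegas implementation that runs in time $\tilde O(dk^2\log p+dk\log^2p)$.*

*Proof.* We use two more standard facts [GG, Chapters 10 and 11]. Over any commutative ring, a polynomial of degree at most $m$ can be evaluated at $m$ points in $m\log^{O(1)}m$ ring operations. Over a field, gcds in degree at most $m$ take $m\log^{O(1)}m$ field operations.

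The coefficient of $x^j$ in $f(a+qx)$ is $q^jf^{[j]}(a)$, where $f^{[j]}=f^{(j)}/j!\in\mathbb Z[x]$. Compute $f^{[0]},\dots,f^{[k-1]}$ modulo $p^k$ once, in $O(dk)$ operations, using Pascal's triangle.

In round $q=p^i$ with $i\ge1$, evaluate each $f^{[j]}$ with $j<k/i$ at all points of $L$ simultaneously. Each $F$ has $O(k/i)$ coefficients, so all the polynomials $F$ and $F^*$ of the round cost $\tilde O(dk/i)$ operations on integers of $O(k\log p)$ bits. Summing over $i$ gives time $\tilde O(dk^2\log p)$.

Find roots by trial if $p=2$, and otherwise by splitting with fast gcds and fast division. Apart from the space bound, the analysis of splitting used only that $p$ is odd. The cost (2) becomes $\tilde O(dk\log^2p)$. $\blacksquare$
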